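\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frn}{\mathfrak n}
\newcommand{\G}{\mathrm G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title[Einstein pseudo-metrics in dimension 7]{Non Ricci-flat Einstein pseudo-metrics on 7-dimensional nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50, 53C25, 53C15, 22E25}
\keywords{Einstein pseudo-Riemannian metrics, nilpotent Lie algebras, traceless derivations, $\G_2^*$-structures}

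\begin{document}

\begin{abstract}
Conti and Rossi showed that a nilpotent Lie algebra with an Einstein pseudo-metric of nonzero scalar curvature has only traceless derivations. In dimension 7 this leaves nine Lie algebras and two one-parameter families, and Fern\'andez, Freibert and S\'anchez found such a pseudo-metric on one of the nine. We construct one on each of the other eight, on every member of the first family, and on every member of the second family outside a bounded interval of parameters, which remains undecided. We also prove that an Einstein pseudo-metric induced by a closed $\G_2^*$-structure on a unimodular Lie algebra, or on a compact manifold, is Ricci-flat. This answers a question of Fern\'andez, Freibert and S\'anchez.
\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Riemannian metric $g$ is \emph{Einstein} if its Ricci tensor is a constant multiple of $g$, and \emph{non Ricci-flat} Einstein if that constant is not zero. We study left-invariant metrics of this kind on nilpotent Lie groups. We identify them with nondegenerate scalar products, or \emph{pseudo-metrics}, on the Lie algebra. By Milnor \cite{Mi}, they are never definite.

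Conti and Rossi found examples in every dimension $\geq 8$ \cite{CR1,CR3}. They also proved in \cite{CR1} that the Lie algebra $\frg$ of any example satisfies $\Der(\frg)\subseteq\mathfrak{sl}(\frg)$. This rules out the dimensions $\leq 6$. In dimension 7 it leaves nine Lie algebras and the two families $12457N(\lambda)$, $\lambda\in\mathbb R$, and $12457N_2(\lambda)$, $\lambda\geq0$, of Gong's list \cite{Go}. The classification in dimension 7 is recorded as an open problem in \cite[Section 3]{CR2}. It amounts to the question
\begin{center}
\emph{Which of these Lie algebras carry a non Ricci-flat Einstein pseudo-metric?}
\end{center}
Fern\'andez, Freibert and S\'anchez \cite{FFS} proved that $123457E$ does. To our knowledge, no other case has been decided.

In this paper we prove that \emph{all of them do, except possibly $12457N_2(\lambda)$ with $0\leq\lambda<11/2$} (Theorem \ref{th:main}). So, outside that interval, the necessary condition of Conti and Rossi is sufficient in dimension 7. We do not decide the cases inside the interval. It follows that uncountably many Lie algebras, and infinitely many compact nilmanifolds, occur already in the lowest possible dimension (Remark \ref{rem:nil}).

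As in \cite{FFS}, we use orthogonal coframes in which the structure equations are triangular. Following the approach of Heber \cite{He}, we fix the scalar product and vary the structure constants. The main new step is a special form of the structure equations for which some of the Einstein equations coincide (Lemma \ref{lem:system}). The resulting system has an explicit curve of solutions, along which the Lie algebra varies.

It is also shown in \cite{FFS} that no closed $\G_2^*$-structure on $123457E$ induces a non Ricci-flat Einstein pseudo-metric, and it is asked whether this can happen on another nilpotent Lie algebra. We prove that it cannot happen on any unimodular Lie algebra or compact manifold (Theorem \ref{th:G2}). For $\G_2$-structures on compact manifolds this is a theorem of Cleyton and Ivanov \cite{CI}. The argument we use is Bryant's proof \cite{Br} of their theorem; we only have to show that it remains valid in signature $(3,4)$.

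\section{The 7-dimensional nilpotent Lie algebras with traceless derivations}

In this section we list the Lie algebras to be studied, and we write the Einstein condition in the form used later. A Lie algebra is given by the list $(de^1,\dots,de^7)$ of the differentials of a coframe, and $e^{ij}=e^i\wedge e^j$.

\begin{proposition}[{\cite[Theorems 4.1 and 4.4]{CR1}}]\label{prop:list}
If a nilpotent Lie algebra $\frg$ has a non Ricci-flat Einstein pseudo-metric, then $\Der(\frg)\subseteq\mathfrak{sl}(\frg)$. The real nilpotent Lie algebras of dimension 7 with $\Der(\frg)\subseteq\mathfrak{sl}(\frg)$ are the following Lie algebras $(0,0,e^{12},e^{13},de^5,de^6,de^7)$:
\[
\begin{array}{l|l|l|l}
 & de^5 & de^6 & de^7\\ \hline
123457E & e^{14} & e^{15}+e^{23} & e^{16}+e^{23}+e^{24}\\
123457F & e^{14} & e^{15}+e^{23} & e^{16}+e^{24}+e^{25}-e^{34}\\
123457H,\ 123457H_1 & e^{14}+e^{23} & e^{15}+e^{24} & e^{16}+e^{25}\pm e^{23}\\
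13457I & e^{14} & e^{23} & e^{15}+e^{25}+e^{26}-e^{34}\\
12457G & 0 & e^{14}+e^{23}+e^{25} & e^{15}+e^{26}-e^{34}\\
12457J,\ 12457J_1 & e^{23} & e^{15}+e^{24} & e^{16}+e^{34}+e^{14}\pm e^{25}\\
12457N(\lambda),\ \lambda\in\mathbb R & e^{23} & e^{15}+e^{24} & e^{16}+e^{26}+e^{34}-e^{35}+e^{14}+\lambda e^{25}\\
12457N_1 & e^{23} & -e^{14}-e^{25} & e^{16}-e^{35}+e^{25}\\
12457N_2(\lambda),\ \lambda\geq0 & e^{23} & -e^{14}-e^{25} & e^{16}-e^{35}+e^{15}+e^{24}+\lambda e^{25}
\end{array}
\]
\end{proposition}

The labels are those of \cite{Go}. The digits before the letter are the dimensions of the upper central series.

\begin{proposition}[{\cite[Proposition 2.1]{CR1}}]\label{prop:ricci}
Every pseudo-metric $g$ on a nilpotent Lie algebra satisfies $2\Ric(g)(v,w)=g(dv^\flat,dw^\flat)-g(\ad v,\ad w)$.
\end{proposition}

It is convenient to choose the signature last. Consider equations
\begin{equation}\label{eq:complex}
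df^k=\sum_{i<j<k}c_{ij}^k\,f^{ij},\qquad c_{ij}^k\in\mathbb C,\quad k=1,\dots,7.
\end{equation}
Let $\langle\,,\rangle$ be the complex \emph{bilinear} product for which the $f^i$, and the $f^{ij}$ with $i<j$, are orthonormal. Let $\iota_i$ be contraction with the $i$-th vector of the dual frame, and put
\[
r_{ij}=\langle df^i,df^j\rangle-\sum_k\langle\iota_i\,df^k,\iota_j\,df^k\rangle .
\]

\begin{definition}
The equations \eqref{eq:complex} are \emph{Einstein} if $d^2=0$ and $(r_{ij})$ is the identity matrix. A sign vector $\eps\in\{\pm1\}^7$ is \emph{admissible} if all the numbers $\eps_i\eps_j\eps_k(c_{ij}^k)^2$ are real and nonnegative.
\end{definition}

Admissibility is the sign condition that Conti and Rossi use for nice bases in \cite{CR3}.

\begin{lemma}\label{lem:real}
Let \eqref{eq:complex} be Einstein and let $\eps$ be admissible. Define $u^j$ by $f^j=\sqrt{\eps_j}\,u^j$. Then $\{u^j\}$ is a coframe of a real nilpotent Lie algebra, on which $g=\sum\eps_j(u^j)^2$ satisfies $\Ric(g)=\frac12g$. In particular, this Lie algebra is listed in Proposition \ref{prop:list}.
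\end{lemma}

\begin{proof}
The coefficient of $u^{ij}$ in $du^k$ has square $\eps_i\eps_j\eps_k(c_{ij}^k)^2\geq0$, so it is real. The equations are triangular, so the Lie algebra is nilpotent. The complexification of $g$ is $\langle\,,\rangle$, and by Proposition \ref{prop:ricci} that of $2\Ric(g)$ has matrix $(r_{ij})$.
\end{proof}

\section{Einstein pseudo-metrics on $123457F$, $123457H$, $123457H_1$ and $13457I$}

In this section we treat four Lie algebras directly. When a constant is defined by its square, either square root may be taken. In each proof, the forms $d^2f^k$ and the off-diagonal entries $r_{ij}$ that are not displayed vanish identically in the constants.

\begin{proposition}\label{prop:F}
The Lie algebra $123457F$ has a non Ricci-flat Einstein pseudo-metric.
\end{proposition}

\begin{proof}
Consider
\[
(0,\,0,\,af^{12},\,bf^{13}-\rho tf^{12},\,cf^{14}+\rho sf^{13},\,pf^{15}+qf^{23},\,wf^{16}+sf^{25}+tf^{34}+\rho bf^{24}),
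\]
where
\[
a^2=-\tfrac{290}{27},\quad b^2=\tfrac{1656}{29},\quad c^2=-\tfrac{250}{27},\quad p^2=8,\quad w^2=-161,\quad s^2=\tfrac{391}{9},\quad \rho^2=\tfrac{98}{69},
\]
$t=-sc/a$ and $q=138\rho/w$. Then
\[
q^2=-168,\qquad b^2+s^2+t^2=138,\qquad (\rho^2-1)(b^2,s^2,t^2)=\left(24,\tfrac{493}{27},\tfrac{425}{27}\right).
\]
Hence $d^2f^7=(at+sc)f^{124}+\big(\rho(b^2+s^2+t^2)-wq\big)f^{123}$ and $r_{34}=-\rho(at+sc)$ vanish. The diagonal entries
\begin{gather*}
r_{11}=-a^2-b^2-c^2-p^2-w^2-\rho^2(s^2+t^2),\qquad r_{22}=-a^2-q^2-s^2-\rho^2(b^2+t^2),\\
r_{33}=a^2-b^2-q^2-t^2-\rho^2s^2,\qquad r_{44}=(\rho^2-1)(t^2-b^2)-c^2,\\
r_{55}=c^2-p^2+(\rho^2-1)s^2,\qquad r_{66}=p^2+q^2-w^2,\qquad r_{77}=w^2+s^2+t^2+\rho^2b^2
\end{gather*}
all equal $1$. The vector $(-,-,-,+,+,-,-)$ is admissible. The real Lie algebra given by Lemma \ref{lem:real} is 6-step, and its derived algebra is not abelian because $t\neq0$. In Proposition \ref{prop:list}, only $123457F$ has both properties.
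\end{proof}

\begin{proposition}\label{prop:H}
The Lie algebras $123457H$ and $123457H_1$ have non Ricci-flat Einstein pseudo-metrics.
\end{proposition}

\begin{proof}
Let $\gamma=6+3\sqrt{11}$, so that $\gamma^2=12\gamma+63$. Consider
\[
(0,\,0,\,af^{12},\,bf^{13},\,cf^{14}+bf^{23},\,p(f^{15}+f^{24})+hf^{13},\,cf^{16}+pf^{25}+zf^{14}-hf^{23}),
\]
where $a^2=5$, $b^2=-7-\gamma$, $c^2=\gamma$, $p^2=-4$, $h^2=9+\gamma$ and $z=bh/c$. Then $z^2=-4-2\gamma$ and $r_{46}=-r_{57}=bh-cz=0$. The entries
\begin{gather*}
r_{11}=-a^2-b^2-2c^2-p^2-h^2-z^2,\qquad r_{22}=-a^2-b^2-2p^2-h^2,\\
r_{33}=a^2-2b^2-2h^2,\qquad r_{44}=b^2-c^2-p^2-z^2,\qquad r_{55}=b^2+c^2-2p^2,\\
r_{66}=2p^2+h^2-c^2,\qquad r_{77}=c^2+p^2+z^2+h^2
\end{gather*}
all equal $1$, and $(+,+,+,-,-,+,+)$ is admissible.

Rescale the real coframe of Lemma \ref{lem:real} so that $e^{23}$ has coefficient $1$ in $de^5$, and $e^{1}\wedge e^{k-1}$ has coefficient $1$ in $de^k$ for $k\geq3$. Since $d^2=0$, we get
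\[
(0,0,e^{12},e^{13},e^{14}+e^{23},e^{15}+e^{24}+\alpha_1e^{13},e^{16}+e^{25}+\alpha_2e^{14}+\alpha_3e^{23}).
\]
Now replace $e^6$ by $e^6-\alpha_1e^4$ and $e^7$ by $e^7-(\alpha_1+\alpha_2)e^5$. This turns $(\alpha_1,\alpha_2,\alpha_3)$ into $(0,0,\alpha)$, with $\alpha=\alpha_3-\alpha_1-\alpha_2$. We have $\alpha\neq0$, since otherwise $\diag(1,\dots,7)$ would be a derivation, against Proposition \ref{prop:list}. A rescaling $e^j\mapsto r^je^j$ then gives $\alpha=\pm1$. Choosing the other square root for $h$ changes the sign of every $\alpha_i$, so both Lie algebras occur.
\end{proof}

\begin{proposition}\label{prop:I}
The Lie algebra $13457I$ has a non Ricci-flat Einstein pseudo-metric.
\end{proposition}

\begin{proof}
Let $Q$ be the root of $F(Q)=209Q^2-1214Q-7914$ in $(-4,-3)$, and put
\[
\delta=\frac{105}{19Q+263},\quad X=-\frac{(Q+12)(Q+17)}{Q},\quad Y=\frac{38Q+204}{Q},\quad Z=\frac{11}{15(11Q-8)}.
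\]
Then $\delta,X>0$, $Y,Z<0$ and $X+Y=9-Q$. Consider the equations $df^1=df^2=0$,
\begin{gather*}
df^3=af^{12},\quad df^4=bf^{13}+kyf^{23},\quad df^5=pf^{23}+ktf^{12},\quad df^6=qf^{25}+hf^{13}+kxf^{23},\\
df^7=xf^{16}+wf^{26}+tf^{35}+yf^{14}+kpf^{15}+mf^{24},
\end{gather*}
where
\begin{gather*}
k^2=1+\delta,\quad a^2=-12-Q,\quad q^2=Q,\quad \delta p^2=16,\quad \delta t^2=17+Q,\quad \delta y^2=Y,\quad z^2=\delta Z,\\
x=at/q,\quad b=-28zx,\quad h=(28-Q)zy,\quad m=23kzx,\quad w=(Q-23)kzy.
\end{gather*}
Thus $\delta x^2=X$ and $x^2+y^2+t^2+p^2=42/\delta$. Moreover,
\begin{align*}
(wm-bh)/(\delta xy)&=Z\big(255-5Q-23(23-Q)\delta\big)=1,\\
b^2-m^2&=ZX(255-529\delta)=1-Y,\\
h^2-w^2&=ZY\big(255-10Q-(23-Q)^2\delta\big)=Y-8,\\
(wh+mb)/k&=-Z\big(644X+(28-Q)(23-Q)Y\big)=42/\delta,\\
b^2+h^2&=Z\big(784X+(28-Q)^2Y\big)=-22-42/\delta.
\end{align*}
Indeed, after clearing denominators, the last equalities of these lines become $F=0$, $(5Q+68)F=0$, $(13Q+51)F=0$, $F=0$ and $F=0$, respectively. It follows that $m^2+w^2=-15-42/\delta$, and that
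\begin{gather*}
d^2f^7=(at-xq)f^{125}+\big(wh+mb-k(x^2+y^2+t^2+p^2)\big)f^{123},\\
r_{12}=-k(by+hx)-xw-ym,\qquad r_{35}=k(at-xq),\qquad r_{46}=bh-wm+\delta xy
\end{gather*}
all vanish. It also follows that the entries
\begin{gather*}
r_{11}=-a^2-b^2-h^2-x^2-y^2-k^2(t^2+p^2),\\
r_{22}=-a^2-q^2-m^2-w^2-p^2-k^2(x^2+y^2+t^2),\\
r_{33}=a^2-b^2-h^2-p^2-t^2-k^2(x^2+y^2),\qquad r_{44}=b^2-m^2+\delta y^2,\\
r_{55}=\delta(t^2-p^2)-q^2,\qquad r_{66}=q^2+h^2-w^2+\delta x^2,\\
r_{77}=m^2+w^2+x^2+y^2+t^2+k^2p^2
\end{gather*}
all equal $1$. The vector $(-,-,-,-,+,+,-)$ is admissible. The second term of the upper central series contains the vectors dual to $u^4,u^6,u^7$. In Proposition \ref{prop:list}, that term has dimension at least $3$ only for $13457I$.
\end{proof}

\section{A curve of Einstein nilpotent Lie algebras}

In this section we construct a one-parameter family of Einstein structure equations, identify the real Lie algebras that it produces, and prove the main theorem. Let $a^2=-4$, and consider the equations $df^1=df^2=0$,
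\begin{equation}\label{eq:ansatz}
\begin{aligned}
df^3&=af^{12},\qquad df^4=b_1f^{13}+b_2f^{23}+h_1f^{12},\qquad df^5=b_2f^{13}+b_3f^{23}+h_2f^{12},\\
df^6&=a(f^{14}+f^{25})+h_1f^{13}+h_2f^{23},\\
df^7&=c(f^{16}+f^{35})+m_1(f^{14}-f^{25})+m_2f^{15}+m_3f^{24}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:system}
The equations \eqref{eq:ansatz} are Einstein if and only if the following eight quantities vanish:
\begin{align*}
L_1&=h_1b_1+h_2b_2-cm_1, & L_5&=b_1^2-b_3^2+m_2^2-m_3^2+h_1^2-h_2^2+c^2,\\
L_2&=h_1b_2+h_2b_3-cm_2, & L_6&=h_1^2+h_2^2-c^2-9,\\
L_3&=2ch_2+2m_1b_2+m_2b_3-m_3b_1, & L_7&=b_1^2+2b_2^2+b_3^2+2c^2+14,\\
L_4&=b_2(b_1+b_3)+m_1(m_3-m_2)+h_1h_2, & L_8&=2m_1^2+m_2^2+m_3^2+2c^2-1.
\end{align*}
\end{lemma}

\begin{proof}
We have $d^2f^k=0$ for $k\leq6$, and $d^2f^7=-L_3f^{123}$. The definition of $r_{ij}$ gives
\begin{gather*}
r_{46}=-r_{23}=L_1,\qquad r_{56}=r_{13}=L_2,\qquad r_{45}=-r_{12}=L_4,\qquad r_{44}-r_{55}=r_{22}-r_{11}=L_5,\\
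r_{33}=1-L_6-L_7,\qquad r_{66}=1+L_6,\qquad r_{77}=1+L_8,\\
r_{11}+r_{22}=2-3L_6-L_7-L_8,\qquad r_{44}+r_{55}=2+L_6+L_7-L_8.
\end{gather*}
The other entries above the diagonal vanish identically.
\end{proof}

This leaves eight equations in nine unknowns. To solve them we use the following polynomials in $t$:
\begin{align*}
s&=t-2,\quad k=t^2+2,\quad \Delta=(t+1)k, & R&=45t^2-180t+268,\\
u&=3t^2+9t+23, & C&=39t^3+174t^2+260t-368,\\
v&=6t^2+23t+46, & B&=9t^4+6t^3-8t^2-168t+126,\\
p&=3t^3-19t^2+184t+322, & M&=36t^4+84t^3-77t^2-552t+414,\\
q&=18t^4+15t^3-152t+644, & E&=-18t^5+9t^4+65t^3+229t^2-874t+414.
\end{align*}
Expanding both sides, one verifies the identities
\begin{gather}
vE+suM+10t(t+1)p=0,\label{P1}\\
qE+5tkRu=2B(E-sp),\label{P2}\\
2(t+1)pq-kRuv=CE,\label{P3}\\
sC=E+(t+1)(q-p)=E+2(t+1)B+35\Delta,\label{P4}\\
4B(2sp-E)-M(2sq+E)=5k(10t^2R+9E),\label{P5}\\
s^2BM-25t^2\Delta R=E(E+45\Delta),\label{P6}\\
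skBRv^2-(t+1)Mq(E+sq)=(C+30\Delta)E^2,\label{P7}\\
M-4B=15(4t-3)k.\label{P8}
\end{gather}

\begin{lemma}\label{lem:curve}
Let $t\in\mathbb C$ be such that $E\Delta\neq0$. Choose $c,\beta,\mu,\nu$ with
\[
c^2=\frac{E}{5\Delta},\qquad \beta^2=\frac{B}{5k},\qquad \mu^2=\frac{M}{20k},\qquad \nu^2=-\frac R\Delta,
\]
and put
\begin{align*}
h_1&=\frac{t\nu}{c}, & b_1&=\frac{2\beta sp}{E}, & b_2&=\frac{2\mu\nu sku}{E}, & b_3&=2\beta-b_1,\\
h_2&=\frac{2s\beta\mu}{(t+1)c}, & m_1&=-\frac{\beta\nu skv}{E}, & m_2&=\frac{2\mu sq}{E}, & m_3&=2\mu+m_2.
\end{align*}
Then the equations \eqref{eq:ansatz} are Einstein, and $D:=b_1b_3-b_2^2=sC/(5\Delta)$.
\end{lemma}

\begin{proof}
After substitution, the vanishing of $cL_1$, $cL_2$ and $c^2L_6$ follows from \eqref{P1}, \eqref{P2} and \eqref{P6}, respectively. Next,
\[
L_3=\frac{4\beta\mu s}{(t+1)E^2}\Big(E\big(E+(t+1)(q-p)\big)-s\big(2(t+1)pq-kRuv\big)\Big)=0
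\]
by \eqref{P3} and \eqref{P4}, and $L_4=2\beta\mu\nu sk\,(2u-v+5t)/E=0$. Since $L_6=0$, we have $h_1^2-h_2^2+c^2=2h_1^2-9$. Hence, by \eqref{P5},
\[
EL_5=4\beta^2(2sp-E)-4\mu^2(2sq+E)-10t^2R-9E=0.
\]
Using \eqref{P1} and \eqref{P2}, and then \eqref{P3}, we get
\[
D=\frac{s\big(4(t+1)pB(E-sp)+skMRu^2\big)}{5\Delta E^2}=\frac{s\big(2(t+1)pq-kRuv\big)}{5\Delta E}=\frac{sC}{5\Delta}.
\]
By \eqref{P4} this equals $c^2+2\beta^2+7$, so $L_7=4\beta^2-2D+2c^2+14=0$. Finally, \eqref{P7} gives $m_1^2+m_2m_3=-D-6s$, and \eqref{P8} gives $4\mu^2=4\beta^2+12s+15$. Therefore $L_8=4\mu^2-2D-12s+2c^2-1=L_7=0$.
\end{proof}

\begin{proposition}\label{prop:G}
The Lie algebra $12457G$ has a non Ricci-flat Einstein pseudo-metric.
\end{proposition}

\begin{proof}
Take $t=2$. Then $c^2=-\frac{11}3$, $h_1^2=\frac{16}3$, $b_3^2=-\frac{20}3$, $m_3^2=\frac{25}3$, and the other five unknowns vanish. The vector $(+,+,-,+,+,-,+)$ is admissible. The form $af^4-h_1f^3$ is closed, so the first Betti number is $3$. In Proposition \ref{prop:list} this happens only for $12457G$.
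\end{proof}

To identify the other Lie algebras on the curve, we need a normal form. Let $S,N$ be real symmetric $2\times2$ matrices with $\det S\neq0$, and let $\theta=\theta_1e^1+\theta_2e^2\neq0$. Denote by $\frn(S,\theta,N)$ the Lie algebra $(0,0,e^{12},e^{13},e^{23},de^6,de^7)$ with
\[
de^6=S_{ij}\,e^i\wedge e^{3+j},\qquad de^7=\theta\wedge e^6+(\theta_1S_{2j}-\theta_2S_{1j})\,e^3\wedge e^{3+j}+N_{ij}\,e^i\wedge e^{3+j},
\]
where we sum over $i,j\in\{1,2\}$. The coefficients of $e^3\wedge e^{3+j}$ are forced by $d^2=0$. We regard $S$ and $N$ as quadratic forms in $e^1,e^2$. For $\eta=\pm1$, put
\[
\frn_\eta(x,y)=\big(0,0,e^{12},e^{13},e^{23},\,e^{14}+\eta e^{25},\,e^{16}+\eta e^{35}+x(e^{15}+e^{24})+ye^{14}\big).
\]

\begin{lemma}\label{lem:normal}
The isomorphism class of $\frn(S,\theta,N)$ is preserved by linear changes of $e^1,e^2$, by adding a multiple of $S$ to $N$, and by multiplying any one of $S,\theta,N$ by a nonzero number. In particular, $\frn_\eta(x,y)$ depends only on $\eta$ and $(|x|:|y|)$, and
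\begin{equation}\label{eq:N}
12457N(\lambda)\cong\frn_{-1}(1-\lambda,2+2\lambda),\quad 12457N_1\cong\frn_1(0,1),\quad 12457N_2(\lambda)\cong\frn_1(1,\lambda).
\end{equation}
If $S_{22}\neq0$, then $\frn(S,e^1,N)\cong\frn_\eta(x,y)$, where $\eta$ is the sign of $\det S$ and
\begin{equation}\label{eq:xy}
\begin{aligned}
4\eta x^2&=(S_{22}N_{12}-S_{12}N_{22})^2\det S,\\
y&=\tfrac12S_{22}(S_{22}N_{11}-2S_{12}N_{12}+S_{11}N_{22})-N_{22}\det S.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
A linear change $A$ of $(e^1,e^2)$ extends by $\det A$ on $e^3$ and by $(\det A)A$ on $(e^4,e^5)$. Adding a multiple of $e^6$ to $e^7$ adds a multiple of $S$ to $N$. The three rescalings come from rescaling $e^6$, rescaling $e^7$ and taking $A$ scalar.

If $S_{22}\neq0$, we complete the square in $S$, keeping $e^1$ fixed up to scale, and reduce to $S=\diag(1,\eta)$. Subtracting a multiple of $S$ from $N$, we reach $\frn_\eta(N_{12},N_{11}-\eta N_{22})$. These operations multiply the expressions for $4\eta x^2$ and $y^2$ in \eqref{eq:xy} by a common nonzero factor, which proves the last claim. The change $e^2\mapsto-e^2$ reverses the sign of $x$. The first isomorphism in \eqref{eq:N} is obtained in the basis $e^1+e^2$, $e^1-e^2$, and the other two follow from \eqref{eq:xy}.
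\end{proof}

From now on, $t$ lies in the interval $I=[0.7,\,0.76]$. Put
\begin{gather*}
U=E-sp=-18t^5+6t^4+90t^3+7t^2-828t+1058,\\
V=E+sq=-12t^4+35t^3+77t^2+74t-874,\\
W=10t(t+1)+sv=6t^3+21t^2+10t-92,\\
X=-\frac{MV^2(sC)^3}{kR},\qquad Y=2WBU-\frac{s^2C}{E}\,(uMV+2vBU).
\end{gather*}
Bounding each monomial by its values at the endpoints shows that, on $I$,
\begin{equation}\label{eq:signs}
s,\,C,\,E,\,V,\,W<0,\qquad R,\,U,\,u,\,v,\,q>0,\qquad \frac{dB}{dt}<0,\qquad \frac{dM}{dt}<0.
\end{equation}
In particular, $c^2<0$, $\nu^2<0$ and $D>0$. Choose signs $\sigma,\sigma'$ with $\sigma B\geq0$ and $\sigma'M\geq0$. Comparing with the formulas of Lemma \ref{lem:curve}, we see that
\[
\eps=(-\sigma,\ \sigma',\ \sigma\sigma',\ -\sigma\sigma',\ 1,\ -\sigma',\ -\sigma\sigma')
\]
is admissible. Let $\frg(t,\sigma,\sigma')$ be the real Lie algebra given by Lemma \ref{lem:real}. It carries a non Ricci-flat Einstein pseudo-metric.

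\begin{lemma}\label{lem:identify}
Let $t\in I$.
\begin{enumerate}
\item[(i)] If $B(t)\neq0$, then $\frg(t,\sigma,\sigma')\cong\frn_{-\sigma'}\big(\sqrt{|X|},\,2Y\big)$.
\item[(ii)] If $B(t)=0$ and $M(t)>0$, then $X=-Y^2$, and the two Lie algebras $\frg(t,\pm1,1)$ are $12457J$ and $12457J_1$, in some order.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mathbf b=\left(\begin{smallmatrix}b_1&b_2\\ b_2&b_3\end{smallmatrix}\right)$, $\mathbf m=\left(\begin{smallmatrix}m_1&m_2\\ m_3&-m_1\end{smallmatrix}\right)$, $\mathbf h=(h_1,h_2)^T$ and $\mathbf e=(e^4,e^5)^T$. Since $D\neq0$, we can define a complex coframe by $e^1=f^1$, $e^2=f^2$ and
\[
f^3=ae^3,\qquad (f^4,f^5)^T=a\,\mathbf b\mathbf e+\mathbf h\,e^3,\qquad f^6=a^2e^6+2a\,\mathbf h^T\mathbf e,\qquad f^7=a^2c\,e^7+(\mathbf m\mathbf h)^T\mathbf e.
\]
It turns \eqref{eq:ansatz} into the equations of $\frn(\mathbf b,e^1,N/(ac))$, where
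\[
N=\mathbf m\mathbf b+2c\begin{pmatrix}h_1&h_2\\0&0\end{pmatrix}.
\]
The matrix $N$ is symmetric because $L_3=0$.

This substitution normalizes $de^3,de^4,de^5$ and removes the terms $e^{13},e^{23}$ from $de^6,de^7$. The same steps can be performed over $\mathbb R$, starting from the coframe $\{u^j\}$. So $\frg(t,\sigma,\sigma')\cong\frn(S',u^1,N')$, where the real quadratic forms $S'$ and $N'$ in $u^1,u^2$ are nonzero complex multiples of $\sum\mathbf b_{ij}f^if^j$ and $\sum N_{ij}f^if^j$. The form $\sqrt\sigma\sum\mathbf b_{ij}f^if^j$ is real in $u^1,u^2$, with determinant $\sigma\eps_1\eps_2D=-\sigma'D$. Thus $\det S'$ has sign $-\sigma'$.

Complex rescalings of $e^1,e^2,S,N$ multiply $4\eta x^2$ and $y^2$ in \eqref{eq:xy} by a common factor. So we may evaluate the right-hand sides of \eqref{eq:xy} on $(\mathbf b,N)$. We have $N_{12}=m_3b_1-m_1b_2$, so the first one is $m_3^2D^3$. Since $\mathbf m$ is traceless, the second one is $cb_3(h_1b_3-h_2b_2)-DN_{22}$. Now $b_3=2\beta U/E$ and $m_3=2\mu V/E$, and, using $L_1=0$,
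\[
c(h_1b_3-h_2b_2)=2\beta ch_1-c^2m_1=\frac{\beta\nu W}{5(t+1)},\qquad N_{22}=m_3b_2-m_1b_3=\frac{\nu s(uMV+2vBU)}{5E^2}.
\]
Setting $\zeta=\nu/(25\Delta E)\neq0$, we obtain
\begin{equation}\label{eq:XY}
m_3^2D^3=\zeta^2X,\qquad cb_3(h_1b_3-h_2b_2)-DN_{22}=\zeta Y.
\end{equation}
If $B\neq0$, then $b_3\neq0$, and (i) follows from Lemma \ref{lem:normal}.

If $B=0$ and $M>0$, then $b_1=b_3=m_1=h_2=0$. So $D=-b_2^2$, $N_{12}=0$ and $N_{22}=m_3b_2\neq0$, and \eqref{eq:XY} gives $X=-Y^2$. Also $N_{11}=\nu(2t+4\mu^2s^2kqu/E^2)\neq0$ by \eqref{eq:signs}. Hence $S'$ is a multiple of $u^1u^2$, and $N'$ is a multiple of $-\sigma N_{11}(u^1)^2+N_{22}(u^2)^2$. By Lemma \ref{lem:normal} we can rescale $N'$ to $\diag(1,\pm1)$, and the two values of $\sigma$ give the two signs. This proves (ii).
\end{proof}

\begin{proposition}\label{prop:N}
The Lie algebras $12457J$, $12457J_1$, $12457N_1$, $12457N(\lambda)$ for all $\lambda\in\mathbb R$, and $12457N_2(\lambda)$ for all $\lambda\geq11/2$ have non Ricci-flat Einstein pseudo-metrics.
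\end{proposition}

\begin{proof}
The values at the endpoints of $I$ are rational numbers. Rounded, they are
\[
\begin{array}{c|ccccccc}
t & B & M & V & sC & kR & Y & X/Y^2\\ \hline
0.70 & 8.699 & 27.326 & -775.35 & 113.57 & 408.48 & -4.768\cdot10^5 & -0.259\\
0.76 & -0.664 & -1.111 & -761.92 & 65.44 & 405.18 & 5.689\cdot10^4 & 0.138
\end{array}
\]
By \eqref{eq:signs}, $B$ has exactly one zero $t_0$ in $I$, and $M$ has exactly one zero $t_1$. Since $M(3/4)=225/64>0$, we have $t_1>3/4$. Then \eqref{P8} gives $B(t_1)<0$, so $t_0<t_1$. Lemma \ref{lem:identify}(ii) at $t_0$ now yields $12457J$ and $12457J_1$.

At $t_1$ we have $X=0$, and $Y=2BU(W-s^2Cv/E)>0$ by \eqref{eq:signs}. Both values of $\sigma'$ are allowed there. So Lemma \ref{lem:identify}(i) yields $\frn_{-1}(0,1)$ and $\frn_1(0,1)\cong12457N_1$.

On $[0.7,t_1)$ we have $\sigma'=1$ and $X<0$. The function $\rho=Y/\sqrt{-X}$ is continuous there, and for $t\neq t_0$ we obtain $\frn_{-1}(1,2\rho(t))$. The table gives $\rho(0.7)<-1$, while $\rho(t)\to+\infty$ as $t\to t_1$. So $\rho$ takes every value in $[-1,\infty)$. We have $|\rho(t_0)|=1$, and $\rho$ takes the values $1$ and $-1$ at different points. Therefore $|\rho|$ takes every value in $[0,\infty)$ at some $t\neq t_0$. Together with $\frn_{-1}(0,1)$, this gives every $\frn_{-1}(x,y)$ with $(x,y)\neq(0,0)$. By \eqref{eq:N}, it gives every $12457N(\lambda)$.

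Finally, let $\lambda\geq11/2$. The continuous function $\lambda^2X-4Y^2$ is negative at $t_1$. It is positive at $0.76$, where $X/Y^2>0.137>16/121\geq4/\lambda^2$. So it vanishes at some $t\in(t_1,0.76)$. At that point $B\neq0$, $\sigma'=-1$ and $X>0$, and Lemma \ref{lem:identify}(i) yields $\frn_1(1,\lambda)\cong12457N_2(\lambda)$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\frg$ be a real nilpotent Lie algebra of dimension 7 that is not isomorphic to any $12457N_2(\lambda)$ with $0\leq\lambda<11/2$. Then $\frg$ has an Einstein pseudo-metric of nonzero scalar curvature if and only if every derivation of $\frg$ is traceless.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:list} the condition is necessary, and for the converse it is enough to go through the list given there. The Lie algebra $123457E$ has such a pseudo-metric by \cite{FFS}. All the other cases are covered by Propositions \ref{prop:F}, \ref{prop:H}, \ref{prop:I}, \ref{prop:G} and \ref{prop:N}.
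\end{proof}

\begin{remark}\label{rem:nil}
The Lie algebras $12457N_2(\lambda)$, $\lambda\geq0$, are pairwise non-isomorphic \cite{Go}, so Theorem \ref{th:main} gives uncountably many examples. For rational $\lambda\geq11/2$, the corresponding simply connected group $G$ has a lattice $\Gamma$ \cite{Ma}, and the Einstein metric descends to $\Gamma\backslash G$. Since $\Gamma$ determines $G$ \cite{Ma}, we obtain infinitely many homotopy types of compact 7-dimensional nilmanifolds with a non Ricci-flat Einstein metric.
\end{remark}

\begin{remark}
Theorem \ref{th:main} makes no claim about $12457N_2(\lambda)$ for $0\leq\lambda<11/2$. The number $11/2$ is only a convenient bound coming from the value of $X/Y^2$ at $t=0.76$.
\end{remark}

\section{Closed $\G_2^*$-structures inducing Einstein pseudo-metrics}

In this section we answer the question of \cite{FFS} on closed $\G_2^*$-structures. A \emph{$\G_2^*$-structure} on a 7-manifold is a 3-form $\varphi$ that at each point, in a suitable coframe, equals
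\begin{equation}\label{eq:phi}
-v^{127}-v^{347}+v^{567}+v^{135}-v^{146}-v^{236}-v^{245}.
\end{equation}
In that coframe, its metric is $g=\diag(-1,-1,-1,-1,1,1,1)$ and its volume form is $\mathrm{vol}=v^{1234567}$. The structure is \emph{closed} if $d\varphi=0$.

For a closed $\G_2$- or $\G_2^*$-structure with Hodge operator $\star$, we put
\[
\tau=-\star d\star\varphi,\qquad \gamma=d\tau-\tfrac12\star(\tau\wedge\tau)-\tfrac3{14}\,g(\tau,\tau)\,\varphi.
\]
For a 3-form $\alpha$, let $j(\alpha)(v,w)=\star(\iota_v\varphi\wedge\iota_w\varphi\wedge\alpha)$. Let $\Lambda^3_{27}$ be the space of 3-forms $\alpha$ with $\alpha\wedge\varphi=0$ and $\alpha\wedge\star\varphi=0$.

\begin{proposition}[{\cite[Sections 2 and 4]{Br}}]\label{prop:bryant}
For a closed $\G_2$-structure, the following hold.
\begin{enumerate}
\item[(i)] $\tau\wedge\varphi=-\star\tau$ and $g(\tau\wedge\tau,\tau\wedge\tau)=g(\tau,\tau)^2$.
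\item[(ii)] The forms $d\tau-\frac17g(\tau,\tau)\varphi$ and $\star(\tau\wedge\tau)+\frac17g(\tau,\tau)\varphi$ take values in $\Lambda^3_{27}$.
\item[(iii)] $j(\varphi)=6g$, and $j$ maps $\Lambda^3_{27}$ injectively into the traceless symmetric tensors.
\item[(iv)] $\Ric(g)=\frac14g(\tau,\tau)\,g-\frac14\,j\big(d\tau-\frac12\star(\tau\wedge\tau)\big)$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:transfer}
Proposition \ref{prop:bryant} also holds for closed $\G_2^*$-structures.
\end{lemma}

\begin{proof}
The substitution $v^l\mapsto iv^l$, $1\leq l\leq4$, turns \eqref{eq:phi}, with its metric and volume form, into a $\G_2$-form $\psi$ on $\mathbb R^7$, with its metric and volume form. So (iii) follows by complexification.

The other statements are identities whose value at a point depends only on the 2-jet of the 3-form. Near $\psi$, the metric, the volume form and the Hodge operator extend to holomorphic functions on $\Lambda^3(\mathbb C^7)^*$. Hence the identities are polynomial equations on the affine space of 2-jets at $0$ of closed 3-forms with value $\psi$. They hold for all real jets by Proposition \ref{prop:bryant}, and therefore for all complex jets. In suitable coordinates, the substitution above turns the 2-jet of any closed $\G_2^*$-structure into such a complex jet, and it preserves the identities.
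\end{proof}

\begin{theorem}\label{th:G2}
Let $\varphi$ be a closed $\G_2^*$-structure on a compact 7-manifold without boundary, or a left-invariant closed $\G_2^*$-structure on a unimodular Lie group. If the induced metric $g$ is Einstein, then it is Ricci-flat. In particular, no closed $\G_2^*$-structure on a nilpotent Lie algebra induces a non Ricci-flat Einstein pseudo-metric.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:transfer}, $\gamma$ takes values in $\Lambda^3_{27}$ and
\[
\Ric(g)=-\tfrac1{14}\,g(\tau,\tau)\,g-\tfrac14\,j(\gamma).
\]
Suppose that $\Ric(g)=\kappa g$ with $\kappa$ constant. By (iii), $g(\tau,\tau)=-14\kappa$ and $\gamma=0$. Using (i), we get
\[
d(\tau\wedge\tau\wedge\tau)=3\,\tau\wedge\tau\wedge d\tau=3\left(\tfrac12-\tfrac3{14}\right)g(\tau,\tau)^2\,\mathrm{vol}=168\,\kappa^2\,\mathrm{vol}.
\]
In the compact case, Stokes' theorem gives $\kappa=0$. On a unimodular Lie group every left-invariant 6-form is closed, so again $\kappa=0$.
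\end{proof}

\end{document}
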